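\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\Cl}{T_{\mathrm{Cl}}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\FHomeo}{FHomeo}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\Conf}{Conf}

\title{The Clifford torus and the large scale geometry of\\ Hofer's metric on the two-sphere}
\author{Claude}
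\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Cristofaro-Gardiner, Humili\`ere and Seyfaddini: (1) in Hofer's metric on the two-sphere, the kernel of Calabi over any non-empty proper open set contains quasi-flats of every dimension and is not coarsely proper; (2) the area and orientation preserving homeomorphisms of the sphere do not form a simple group. Using a K\"ahler potential and Moser's argument, we embed arbitrarily large pieces of the configuration space of the sphere into complex projective space, in such a way that a product of parallel circles becomes the Clifford torus. The only symplectic rigidity we then need is the classical fact that this torus is stably non-displaceable. No Floer complex or spectral invariant has to be constructed.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1998, Polterovich \cite{Pol98} proved that the group $\Ham(\Sp^2,\omega)$ of Hamiltonian diffeomorphisms of the two-sphere has infinite diameter in {\bf Hofer's metric} $d_H$. His proof takes one rigidity statement, the stable non-displaceability of the equator, and converts it into a lower bound for $d_H$. The aim of this article is to show that the same argument, carried out for configurations of several points, answers three questions which remained open until 2021.

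\begin{question}[Kapovich--Polterovich]\label{que:KP}
Does there exist a quasi-isometry between $\Ham(\Sp^2,\omega)$ and $\R$?
\end{question}

For a non-empty open set $U\subsetneq \Sp^2$, let $\mathcal K_U$ be the kernel of the {\bf Calabi homomorphism} $\Cal:\Ham_U(\Sp^2,\omega)\to\R$; see Section \ref{sec:recollections}. We always equip $\mathcal K_U$ with the restriction of the Hofer metric of the whole sphere.

\begin{question}[Polterovich]\label{que:Cal}
Can $\mathcal K_U$ be bounded when $U$ is small?
\end{question}

The last question concerns $\Homeo_0(\Sp^2,\omega)$, the identity component of the group of area-preserving homeomorphisms.

\begin{question}[Fathi \cite{Fathi}]\label{que:Fathi}
Does $\Homeo_0(\Sp^2,\omega)$ have a non-trivial proper normal subgroup?
\end{question}

All three were answered by Cristofaro-Gardiner, Humili\`ere and Seyfaddini \cite{CGHS21}, by means of periodic Floer homology. We now state their two theorems, and then describe the new proof.

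\subsection{Quasi-flats in the kernel of Calabi}

A map $\Phi$ between metric spaces is a {\bf quasi-isometric embedding} if, for some $A\ge1$ and $B\ge 0$ and all $x,y$,
\[ \tfrac1A\, d(x,y)-B\le d(\Phi(x),\Phi(y))\le A\,d(x,y)+B. \]
A metric space is {\bf coarsely proper} if, for some $R_0>0$, each of its bounded subsets lies in a finite union of balls of radius $R_0$. The main theorem of \cite{CGHS21} is the following; either part gives negative answers to Questions \ref{que:KP} and \ref{que:Cal}.

\begin{theo}\label{theo:main}
Let $U\subsetneq\Sp^2$ be a non-empty open set.
\begin{enumerate}
\item[(a)] For every $n$, the space $\R^n$ embeds quasi-isometrically into $(\mathcal K_U,d_H)$.
\item[(b)] The space $(\mathcal K_U,d_H)$ is not coarsely proper.
\end{enumerate}
\end{theo}

We obtain both parts at once, from a bi-Lipschitz embedding of an infinite-dimensional normed space into $\mathcal K_U$.

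\subsection{Area-preserving homeomorphisms}

The second theorem of \cite{CGHS21} answers Question \ref{que:Fathi}.

\begin{theo}\label{theo:nonsimple}
The group $\Homeo_0(\Sp^2,\omega)$ is not simple.
\end{theo}

For this theorem, and only for it, we also quote two soft facts about surfaces: the smoothing of area-preserving homeomorphisms, and the fragmentation of $C^0$-small diffeomorphisms.

\subsection{Parallel circles and the Clifford torus}\label{sec:tools}

Give the round sphere total area $1$. We use coordinates $\theta\in\R/\Z$ and $z\in[0,1]$, the rescaled longitude and height, in which $\omega=d\theta\wedge dz$. Fix an integer $k\ge2$ and a number $a$ with
\[ \frac1{k+1}<a<\frac12 , \]
and put
\[ b:=\frac{1-2a}{k-1},\qquad z_j:=a+(j-1)b,\qquad C_j:=\{z=z_j\}\qquad (1\le j\le k). \]
We call $C_1,\dots,C_k$ the {\bf link of type $(k,a)$}. These circles cut the sphere into two discs of area $a$ and $k-1$ annuli of area $b$, where $0<b<a$. Both theorems are quick consequences of the next inequality.

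\begin{prop}\label{prop:inequality}
Let $K\in C^\infty([0,1]\times\Sp^2)$, and suppose that $K_t$ takes a constant value $c_j(t)$ on $C_j$, for all $t$ and $j$. Then
\[ \left|\,\frac1k\sum_{j=1}^k\int_0^1c_j(t)\,dt-\int_0^1\!\!\int_{\Sp^2}K_t\,\omega\,dt\,\right|\le d_H(\varphi^1_K,\id). \]
\end{prop}

This inequality is known \cite{PS23,CGHMSS}; our contribution is its proof. Let $\Conf_k$ be the manifold of $k$-element subsets of $\Sp^2$. The form $\omega\oplus\dots\oplus\omega$ induces a symplectic form $\Omega$ on it, and the configurations with one point on each $C_j$ form a Lagrangian torus $T\subset\Conf_k$. On the other hand, equip $\CP^k$ with the Fubini--Study form $\FS$, normalized so that lines have area $1$, and consider the {\bf Clifford torus}
\[ \Cl:=\{[y_0:\dots:y_k] : |y_0|=\dots=|y_k|\}. \]

\begin{prop}\label{prop:embedding}
Let $\lambda:=(k+1)a$, and let $W\subset\Conf_k$ be a relatively compact open set containing $T$. There is a symplectic embedding $\iota:(W,\Omega)\to(\CP^k,\lambda\FS)$ such that $\iota(T)=\Cl$.
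\end{prop}

The proof is elementary. An isotopy of $T$ sweeps out a compact set, so $T$ inherits the stable non-displaceability of $\Cl$. Since $\Ham(\Sp^2,\omega)$ acts smoothly on $\Conf_k$, Polterovich's argument then applies, with $T$ in the place of the equator, and gives Proposition \ref{prop:inequality}.

\subsection{Relationship with previous work}

The proofs in \cite{CGHS21} use spectral invariants from periodic Floer homology. They rely on its cobordism maps, on its relation to Seiberg--Witten theory, and on a combinatorial model for twist maps from \cite{CGHS20}. Independently, Polterovich and Shelukhin \cite{PS23} found infinite-dimensional flats by using Lagrangian Floer theory in symmetric product orbifolds, building on work of Mak and Smith \cite{MS}. The links above, Proposition \ref{prop:inequality} for rational $a$, and the idea of varying $a$ to obtain flats all come from \cite{PS23}. The idea of passing from a link to the torus $T$ is due to \cite{MS}, and the use of configuration spaces to study $\Ham(\Sp^2,\omega)$ goes back to Gambaudo and Ghys \cite{GG}.

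The closest work to ours, and the simplest earlier approach that we know, is that of Cristofaro-Gardiner, Humili\`ere, Mak, Seyfaddini and Smith \cite{CGHMSS}. It is surveyed in \cite{CG}, and it underlies the recent solution of the equator problem \cite{PS26}. There one regards $T$ as a torus in $\mathrm{Sym}^k(\Sp^2)=\CP^k$ and smooths the symplectic form following Perutz \cite{Perutz}. A smooth isotopy from $T$ to a Clifford-type torus is used to control the holomorphic discs on $T$ and to compute its disc potential. One then sets up a Floer cohomology in which intersections with the diagonal carry a weight $\eta$, proves that it is non-zero, extracts spectral invariants, and verifies their properties.

We owe to \cite{CGHMSS} the comparison with the Clifford torus, the parameter $\eta$, and the observation that $T$ is monotone for a suitable form on $\CP^k$. The point here is that the comparison can be made by a symplectomorphism, at little cost, and that the remaining steps are then unnecessary. The single formula \eqref{eq:truncation} both smooths the form and accounts for $\eta$; Moser's argument replaces the study of holomorphic discs; and the suspension argument of \cite{Pol98} replaces the spectral invariants. Floer theory enters only through the proof of Theorem \ref{theo:clifford} below, a statement about the standard $\CP^k$ which predates all of these works on links by more than a decade. Of course, the invariants of \cite{CGHS21,PS23,CGHMSS} have many other applications, which we do not recover.

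\section{Preliminaries}

\subsection{Recollections}\label{sec:recollections}

A Hamiltonian $H$ on $[0,1]\times\Sp^2$ determines vector fields $X_{H_t}$, by $\omega(X_{H_t},\cdot)=dH_t$, and we write $\varphi^t_H$ for their flow. We use the same sign convention on every symplectic manifold. We call $H$ {\bf mean-normalized} if $\int_{\Sp^2}H_t\,\omega=0$ for all $t$. The {\bf Hofer norm} and the Hofer metric are
\[ \|\varphi\|:=\inf_{\varphi^1_H=\varphi}\int_0^1(\max H_t-\min H_t)\,dt,\qquad d_H(\varphi,\psi):=\|\varphi^{-1}\psi\|. \]
The metric is bi-invariant, and consequently
\begin{equation}\label{eq:biinvariance}
d_H(\varphi_1\varphi_2,\psi_1\psi_2)\le d_H(\varphi_1,\psi_1)+d_H(\varphi_2,\psi_2),\qquad d_H(\varphi,\psi\varphi\psi^{-1})\le2\|\psi\|.
\end{equation}
The flow of a Hamiltonian of the form $h(z)$ is $(\theta,z)\mapsto(\theta+th'(z),z)$. In particular, every rotation of the sphere has Hofer norm at most $\frac12$. We will also use that $\pi_1(\Ham(\Sp^2,\omega))=\Z/2\Z$. See \cite{Pol01} for this material.

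For $U\subsetneq\Sp^2$ open, $\Ham_U(\Sp^2,\omega)$ consists of the maps $\varphi^1_H$ with $H$ compactly supported in $U$, and for such $H$
\[ \Cal(\varphi^1_H):=\int_0^1\!\!\int_{\Sp^2}H_t\,\omega\,dt. \]

A diffeomorphism of $\Sp^2$ induces a diffeomorphism of $\Conf_k$, which we denote by the same letter. The isotopy of $(\Conf_k,\Omega)$ induced by $\varphi^t_H$ is generated by the smooth function
\[ \widehat H_t(\{x_1,\dots,x_k\}):=H_t(x_1)+\dots+H_t(x_k). \]

On a complex manifold we put $d^c:=\frac{i}{4\pi}(\bar\partial-\partial)$. Thus $\FS=dd^c\log|y|^2$ in homogeneous coordinates $y$, and $d^c\log|q|^2=\frac1{2\pi}\,d\arg q$ for a non-vanishing holomorphic function $q$. A two-form $\sigma$ {\bf tames} the complex structure $J$ if $\sigma(\xi,J\xi)>0$ for all $\xi\neq0$. Such forms are non-degenerate, and on a closed manifold they make up a convex, $C^0$-open set.

\subsection{Stable non-displaceability}

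Let $T^*\Sp^1=\R/\Z\times\R$, with coordinates $(t,r)$ and symplectic form $dt\wedge dr$, and let $Z:=\{r=0\}$ be the zero section.

\begin{theo}[{\cite[Thm.\ 1.6 and Sec.\ 1.7.1]{EP09}}]\label{theo:clifford}
For any $k\ge 1$ and $\lambda>0$, no compactly supported Hamiltonian isotopy of $(\CP^k,\lambda\FS)\times T^*\Sp^1$ displaces $\Cl\times Z$ from itself.
\end{theo}

The value of $\lambda$ and the sign of $dt\wedge dr$ play no role, as one sees by rescaling $r$. As explained in \cite{EP09}, the theorem follows either from the observation of Biran, Entov and Polterovich \cite{BEP} that all the other toric fibers are displaceable, or from Cho's computation \cite{Cho} of the Floer cohomology of $\Cl$.

\section{The lower bound for Hofer's metric}

In this section we fix a link of type $(k,a)$ and prove Propositions \ref{prop:embedding} and \ref{prop:inequality}, in that order.

\subsection{Embedding the configuration space}

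Set $\eta:=\frac12(a-b)>0$. Since $2a+(k-1)b=1$, we have
\begin{equation}\label{eq:lambda}
\lambda=(k+1)a=1+(2k-2)\eta.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:embedding}]
We will identify $\Conf_k$ with an open subset of $\CP^k$ and compare two symplectic forms on $\CP^k$: one for which $T$ is a Clifford torus, and one which extends $\Omega|_W$.

\medskip
{\em Step 1. Placing $T$ near the Clifford torus.}
When the roots of a polynomial have very different sizes, its coefficients are close to monomials in the roots. To exploit this, define $Y_\eps:\C^k\to\CP^k$ by
\[ Y_\eps(\zeta):=[1:y_1:\dots:y_k],\qquad y_\ell:=\sum_{i_1<\dots<i_\ell}\eps^{(i_1+\dots+i_\ell)-(1+\dots+\ell)}\,\zeta_{i_1}\cdots\zeta_{i_\ell}. \]
The $y_\ell$ are polynomials in $\eps$ and $\zeta$, and
\[ Y_0(\zeta)=[1:\zeta_1:\zeta_1\zeta_2:\dots:\zeta_1\cdots\zeta_k] \]
maps $\T:=\{|\zeta_1|=\dots=|\zeta_k|=1\}$ diffeomorphically onto $\Cl$. So $Y_\eps|_{\T}$ is an embedding for small $\eps$. By isotopy extension, there is a smooth family of diffeomorphisms $f_\eps$ of $\CP^k$, defined for small $\eps\ge0$, with $f_0=\id$ and $f_\eps\circ Y_\eps=Y_0$ on $\T$. Fix $\eps\in(0,1)$ so small that
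\[ \sigma:=\lambda\, f_\eps^*\FS \]
tames the complex structure of $\CP^k$.

Now identify $\Sp^2$, oriented by $\omega$, with $\CP^1=\C\cup\{\infty\}$ by an orientation preserving diffeomorphism taking the cap $\{z\ge z_j\}$ to the disc $\{|x|\le\eps^j\}$, for every $j$. Then $\omega$ is a K\"ahler form on $\CP^1$. Let $\pi:(\CP^1)^k\to\CP^k$ be the holomorphic map given on $\C^k$ by
\[ \pi(x):=\big[\,\eps^{-(1+\dots+\ell)}\,e_\ell(x)\,\big]_{\ell=0,\dots,k}, \]
where $e_\ell$ is the $\ell$-th elementary symmetric polynomial and $e_0=1$. Up to rescaling the coordinates, $\pi$ sends $k$ points to the binary form of degree $k$ having them as roots. Hence $\pi$ is onto, its fibers are the orbits of the symmetric group, and it identifies $\Conf_k$ biholomorphically with the complement of the hypersurface $\Delta=\{Q=0\}$. Here $Q$ is the discriminant: it is homogeneous of degree $2k-2$, and
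\begin{equation}\label{eq:discriminant}
Q(1,y_1,\dots,y_k)=\prod_{i<j}(x_i-x_j)^2\qquad\text{when }\pi(x)=[1:y_1:\dots:y_k].
\end{equation}
From now on we view $\Omega$ as a K\"ahler form on $\CP^k\setminus\Delta$. Since
\begin{equation}\label{eq:Y}
Y_\eps(\zeta)=\pi(\eps\zeta_1,\eps^2\zeta_2,\dots,\eps^k\zeta_k),
\end{equation}
we have $T=Y_\eps(\T)$. Therefore $f_\eps(T)=\Cl$, and $T$ is Lagrangian for $\sigma$.

\medskip
{\em Step 2. Extending $\Omega|_W$ to a K\"ahler form.}
With all variables but one fixed, $\pi$ is an isomorphism from $\CP^1$ onto a line. So the real $(1,1)$-forms $\omega\oplus\dots\oplus\omega$ and $\pi^*\FS$ are cohomologous, and the $\partial\bar\partial$-lemma gives a smooth real function $\tilde v$ on $(\CP^1)^k$ with
\begin{equation}\label{eq:potential}
\omega\oplus\dots\oplus\omega=\pi^*\FS+dd^c\tilde v.
\end{equation}
After averaging over permutations, we can write $\tilde v=v\circ\pi$, where $v$ is bounded on $\CP^k$ and smooth away from $\Delta$. On $\CP^k\setminus\Delta$ define
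\[ w:=\log\frac{|Q(y)|^2}{|y|^{2(2k-2)}},\qquad \rho:=v+\eta w. \]
There we have $dd^cw=-(2k-2)\FS$, and so, by \eqref{eq:lambda} and \eqref{eq:potential},
\[ \Omega=\lambda\FS+dd^c\rho. \]
Because $\eta>0$, the function $\rho$ tends to $-\infty$ at $\Delta$. This allows us to truncate it, by a standard device of pluripotential theory. Choose a smooth convex function $\chi:\R\to\R$ which is constant near $-\infty$ and satisfies $\chi(s)=s$ for $s\ge\min_{\overline W}\rho$. Then $0\le\chi'\le1$, and $\chi\circ\rho$ extends smoothly to $\CP^k$, being constant near $\Delta$. Put
\begin{equation}\label{eq:truncation}
\Omega':=\lambda\FS+dd^c(\chi\circ\rho).
\end{equation}
This form equals $\Omega$ on $W$ and $\lambda\FS$ near $\Delta$. It is K\"ahler, since away from $\Delta$
\[ \Omega'=\big(1-\chi'(\rho)\big)\,\lambda\FS+\chi'(\rho)\,\Omega+\chi''(\rho)\,d\rho\wedge d^c\rho \]
is a convex combination of positive forms plus a semi-positive form.

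\medskip
{\em Step 3. Comparing areas of discs.}
For $1\le j\le k$, consider the disc
\[ D_j:=\{\zeta\in\C^k : |\zeta_j|\le1,\ \zeta_i=1\text{ for }i\ne j\}. \]
The loops $Y_\eps(\partial D_j)$ generate $H_1(T)$. We claim that
\begin{equation}\label{eq:areas}
\int_{D_j}Y_\eps^*\sigma=(k+1-j)\,a=\int_{D_j}Y_\eps^*\Omega'.
\end{equation}
The maps $f_s\circ Y_s|_{D_j}$, for $0\le s\le\eps$, all agree on $\partial D_j$. Hence the left-hand integral equals
\[ \lambda\int_{D_j}Y_0^*\FS=\lambda\int_{|\zeta_j|\le1}dd^c\log\big(j+(k+1-j)|\zeta_j|^2\big)=\lambda\,\frac{k+1-j}{k+1}, \]
which is the first equality.

For the second, write $u:=Y_\eps|_{D_j}$. This map is holomorphic, and its boundary lies in $W$, where $\chi\circ\rho=\rho$. By \eqref{eq:truncation}, Stokes' theorem and \eqref{eq:lambda},
\[ \int_{D_j}u^*\Omega'=\left[\int_{D_j}u^*\FS+\int_{\partial D_j}d^c(v\circ u)\right]+\eta\left[(2k-2)\int_{D_j}u^*\FS+\int_{\partial D_j}d^c(w\circ u)\right]. \]
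By \eqref{eq:Y}, the function $v\circ u$ is smooth on all of $D_j$. So, by \eqref{eq:potential} and Stokes' theorem, the first bracket is the $\omega$-area of $\{|x|\le\eps^j\}$, which is $1-z_j=a+(k-j)b$. In the second bracket, the denominator in the definition of $w$ cancels the first term. What remains is $\int_{\partial D_j}d^c\log|q|^2$, that is, the number of zeros in $D_j$ of $q:=Q(1,y_1,\dots,y_k)$. By \eqref{eq:discriminant} and \eqref{eq:Y}, $q$ is a non-zero constant times $\prod_{i\ne j}(\eps^j\zeta_j-\eps^i)^2$. Its zeros in $D_j$ are the double zeros $\zeta_j=\eps^{i-j}$ with $i>j$. Thus
\[ \int_{D_j}u^*\Omega'=a+(k-j)b+2\eta(k-j)=(k+1-j)\,a, \]
and \eqref{eq:areas} is proved.

\medskip
{\em Step 4. Moser's argument.}
Both $\sigma$ and $\Omega'$ are cohomologous to $\lambda\FS$, so $\Omega'-\sigma=d\beta$ for some one-form $\beta$. The torus $T$ is Lagrangian for both, so the pullback of $\beta$ to $T$ is closed; by \eqref{eq:areas} it is exact. Subtracting from $\beta$ the differential of a function on $\CP^k$, we may assume that this pullback is zero.

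The forms $\sigma_t:=(1-t)\sigma+t\Omega'$, for $0\le t\le1$, tame the complex structure. They are therefore symplectic, and $T$ is Lagrangian for each of them. Define $X_t$ by $\sigma_t(X_t,\cdot)=-\beta$. Along $T$, the field $X_t$ is $\sigma_t$-orthogonal to $T$, hence tangent to $T$. Its flow $g_t$ thus preserves $T$, and it satisfies $g_t^*\sigma_t=\sigma$. The diffeomorphism $\iota:=f_\eps\circ g_1^{-1}$ takes $T$ to $\Cl$, and $\iota^*(\lambda\FS)=\Omega'$. Its restriction to $W$ is the required embedding.
\end{proof}

\subsection{Loops of Hamiltonian diffeomorphisms}

The rest of this section is Polterovich's argument \cite{Pol98}, applied to $T$.

\begin{lemma}\label{lem:loops}
Let $(\varphi_t)_{t\in\R/\Z}$ be a smooth contractible loop in $\Ham(\Sp^2,\omega)$, based at the identity and generated by a mean-normalized Hamiltonian $F$. Put $m(t):=\min_{\varphi_t(T)}\widehat F_t$. Then $\int_0^1m(t)\,dt\le0$.
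\end{lemma}

\begin{proof}
Choose a smooth family of loops $\varphi_{s,t}$, for $s\in[0,1]$, with $\varphi_{0,t}=\id$ and $\varphi_{1,t}=\varphi_t$. Let $F_{s,t}$ and $G_{s,t}$ be the mean-normalized functions on $\Sp^2$ such that $\partial_t\varphi=X_F\circ\varphi$ and $\partial_s\varphi=X_G\circ\varphi$. They satisfy Banyaga's identity \cite{Banyaga}
\begin{equation}\label{eq:banyaga}
\partial_sF+dF(X_G)=\partial_tG.
\end{equation}
Indeed, equality of the mixed partial derivatives of $\varphi$ gives $\partial_sX_F+[X_G,X_F]=\partial_tX_G$. Contracting with $\omega$, we see that the two sides of \eqref{eq:banyaga} have the same differential on $\Sp^2$, and both have mean zero.

Suppose that $\int_0^1m\,dt>0$. Approximating the continuous function $m-\int_0^1 m\,dt$ by a smooth function of mean zero, we find a smooth $\gamma:\R/\Z\to\R$ with $\gamma'<m$ everywhere. Define an isotopy of $\Conf_k\times T^*\Sp^1$ by
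\[ \Psi_s(x,t,r):=\Big(\varphi_{s,t}(x),\ t,\ r-\widehat F_{s,t}\big(\varphi_{s,t}(x)\big)+s\gamma'(t)\Big). \]
We have $\Psi_0=\id$, since $F_{0,t}=0$. By \eqref{eq:banyaga}, the velocity field of $\Psi_s$ is $X_{\widehat G}+(\gamma'-\partial_t\widehat G)\,\partial_r$. This is the Hamiltonian vector field of the function $\widehat G_{s,t}(x)-\gamma(t)$ for the form $\Omega+dt\wedge dr$. Moreover, $\Psi_1$ maps $T\times Z$ into $\{r<0\}$, because $\gamma'<m$.

Let $W\subset\Conf_k$ be a relatively compact open set containing the compact set $\bigcup_{s,t}\varphi_{s,t}(T)$. Multiply the Hamiltonian of $\Psi_s$ by a function which has compact support in $W\times T^*\Sp^1$ and equals $1$ near $\bigcup_s\Psi_s(T\times Z)$. This does not change the motion of $T\times Z$. Transport the resulting Hamiltonian to $\CP^k\times T^*\Sp^1$ by $\iota\times\id$, where $\iota$ is given by Proposition \ref{prop:embedding}, and extend it by zero. Its flow displaces $\Cl\times Z$, contrary to Theorem \ref{theo:clifford}.
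\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inequality}]
Adding a function of time to $K$ changes neither side of the inequality, so we may assume that $K$ is mean-normalized. Let $H$ be any mean-normalized Hamiltonian with $\varphi^1_H=\varphi^1_K$. Consider the loop which follows first $\varphi^t_K$ and then $\varphi_H^{1-t}$. Traversed twice, it is contractible. We parametrize this doubled loop smoothly by $\R/\Z$, pausing at the junctions; the integral in Lemma \ref{lem:loops} does not depend on the parametrization.

The flow of $K$ preserves each $C_j$, so the path $\varphi^t_K$ contributes $\sum_j\int_0^1c_j\,dt$ to that integral. The path $\varphi_H^{1-t}$ is generated by $-H_{1-t}$, so it contributes at least $-k\int_0^1\max H_t\,dt$. Since $\min H_t\le0$, the lemma gives
\[ \frac1k\sum_{j=1}^k\int_0^1c_j\,dt\le\int_0^1\max H_t\,dt\le\int_0^1(\max H_t-\min H_t)\,dt. \]
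Taking the infimum over $H$, we bound the left-hand side by $\|\varphi^1_K\|$. The bound for its negative follows on replacing $K_t$ by $-K_{1-t}$, whose time-$1$ map is $(\varphi_K^1)^{-1}$.
\end{proof}

\section{The large scale geometry of the kernel of Calabi}

We now let $a$ vary, in a range where only the first circle of the link meets the support of the Hamiltonian.

\begin{proof}[Proof of Theorem \ref{theo:main}]
After conjugating by a rotation, we may assume that $U$ contains the cap $\{z\le\frac2{k+1}\}$ for some $k\ge3$. Let $I:=(\frac1{k+1},\frac2{k+1})$ and consider the infinite-dimensional space
\[ E:=\Big\{h\in C^\infty_c(I):\int_Ih\,dz=0\Big\}, \]
with the sup norm. The map $\Phi(h):=\varphi^1_{h(z)}$ is a group homomorphism from $E$ to $\mathcal K_U$.

Every $a\in I$ satisfies $\frac1{k+1}<a<\frac12$. For the link of type $(k,a)$ we have $z_1=a$ and
\[ z_2=\frac{1+(k-3)a}{k-1}\ge\frac{1+\frac{k-3}{k+1}}{k-1}=\frac2{k+1}. \]
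So any $h\in E$ vanishes at $z_2,\dots,z_k$, and Proposition \ref{prop:inequality} gives $\frac1k|h(a)|\le\|\Phi(h)\|$ for all $a\in I$. On the other hand, $\|\Phi(h)\|\le2\|h\|_\infty$ by the definition of the Hofer norm. As $\Phi$ is a homomorphism, we conclude that
\begin{equation}\label{eq:bilipschitz}
\tfrac1k\,\|h_1-h_2\|_\infty\le d_H\big(\Phi(h_1),\Phi(h_2)\big)\le2\,\|h_1-h_2\|_\infty\qquad\text{for all }h_1,h_2\in E.
\end{equation}

Part (a) follows by restricting $\Phi$ to an $n$-dimensional subspace of $E$. For part (b), choose $h_1,h_2,\ldots\in E$ of norm $1$ with pairwise disjoint supports. Given $R_0>0$, take $R>2kR_0$. By \eqref{eq:bilipschitz}, the points $\Phi(Rh_i)$ form an infinite bounded subset of $\mathcal K_U$, and any two of them are more than $2R_0$ apart. Finitely many balls of radius $R_0$ cannot cover this set.
\end{proof}

\section{Non-simplicity of $\Homeo_0(\Sp^2,\omega)$}

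\subsection{Outline of the argument}

We keep the strategy of \cite{CGHS20,CGHS21}, which is to show that an infinite twist lies outside the following subgroup.

\begin{definition}
The group $\FHomeo(\Sp^2,\omega)$ of {\bf finite energy homeomorphisms} consists of those elements of $\Homeo_0(\Sp^2,\omega)$ which are uniform limits of Hofer-bounded sequences in $\Ham(\Sp^2,\omega)$.
\end{definition}

This is a subgroup, by the triangle inequality and the continuity of the group operations in the $C^0$ topology, and it contains $\Ham(\Sp^2,\omega)$. It is normal, because the Hofer norm is conjugation invariant and every element of $\Homeo_0(\Sp^2,\omega)$ is a uniform limit of elements of $\Ham(\Sp^2,\omega)$; for this standard smoothing fact see, for example, \cite{Muller}. So Theorem \ref{theo:nonsimple} will follow once we show that the subgroup is proper.

As in \cite{PS23}, we do this by comparing two links. We also need to move $C^0$-small maps off these links, at a controlled cost. A sharp result of this kind is proved in \cite{CGHS20,CGHS21}, but a crude one is enough, because the twist can be chosen afterwards. We use the following form of a fragmentation property which goes back to Le Roux \cite{LeRoux}, Entov--Polterovich--Py \cite{EPP} and Seyfaddini \cite{Sey}. Its proof involves no symplectic rigidity.

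\begin{theo}[{Serraille \cite[Thm.\ 1]{Serraille}}]\label{theo:fragmentation}
Let $B_1,\dots,B_N$ be open discs which cover $\Sp^2$. Every $g$ in some $C^0$-neighborhood of the identity in $\Ham(\Sp^2,\omega)$ can be written as $g=g_1\cdots g_N$, with $g_i\in\Ham_{B_i}(\Sp^2,\omega)$.
\end{theo}

We combine it with a simple case of a trick of Sikorav \cite{Sikorav}.

\begin{lemma}\label{lem:cap}
For every $k\ge4$ there are a number $N_k$ and a $C^0$-neighborhood $\mathcal U_k$ of the identity in $\Ham(\Sp^2,\omega)$ such that each $g\in\mathcal U_k$ is within Hofer distance $N_k$ of $\Ham_{\{z<1/k\}}(\Sp^2,\omega)$.
\end{lemma}

\begin{proof}
Let $B:=\{z<\frac1k\}$, and choose rotations $R_1,\dots,R_{N_k}$ such that the discs $R_i^{-1}(B)$ cover the sphere. Theorem \ref{theo:fragmentation}, applied to this cover, provides $\mathcal U_k$ and a factorization $g=g_1\cdots g_{N_k}$. The product $\prod_iR_ig_iR_i^{-1}$ belongs to $\Ham_B(\Sp^2,\omega)$. By \eqref{eq:biinvariance}, its distance from $g$ is at most $\sum_i2\|R_i\|\le N_k$.
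\end{proof}

\subsection{A twist of infinite energy}

\begin{proof}[Proof of Theorem \ref{theo:nonsimple}]
Choose a smooth function $h:(0,1]\to[0,\infty)$ which vanishes on $[\frac13,1]$ and satisfies
\[ \tfrac1k\,h\big(\tfrac1k\big)\ge k+2N_k\qquad\text{for all }k\ge4. \]
The maps $(\theta,z)\mapsto(\theta+th'(z),z)$, extended so as to fix the poles, form a continuous path of area-preserving homeomorphisms. Let $\psi\in\Homeo_0(\Sp^2,\omega)$ be the map at time $t=1$. We show that $\psi\notin\FHomeo(\Sp^2,\omega)$.

Suppose instead that $\varphi_i\to\psi$ uniformly, where $\varphi_i\in\Ham(\Sp^2,\omega)$ and $\|\varphi_i\|\le C$. Fix $k\ge4$. For $0<\delta<\frac1k$, let $h_\delta$ be a smooth function on $[0,1]$ which agrees with $h$ on $[\delta,1]$, and let $\tau^t_\delta$ be the flow of $h_\delta(z)$. The maps $\tau^1_\delta$ and $\psi$ preserve the cap $\{z\le\delta\}$ and agree outside it, so $\tau_\delta^1\to\psi$ uniformly as $\delta\to0$. We can therefore choose $\delta$ and $i$ with $(\tau^1_\delta)^{-1}\varphi_i\in\mathcal U_k$. By Lemma \ref{lem:cap}, there is a Hamiltonian $G$ supported in $\{z<\frac1k\}$ such that $d_H(\varphi_i,\tau^1_\delta\varphi^1_G)\le N_k$. Hence
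\[ \|\tau^1_\delta\varphi^1_G\|\le C+N_k. \]

The map $\tau^1_\delta\varphi^1_G$ is generated by $K_t:=h_\delta(z)+G_t\circ(\tau^t_\delta)^{-1}$, which equals $h(z)$ on $\{z\ge\frac1k\}$. This region contains the links of types $(3,\frac13)$ and $(k,\frac1k)$. The function $h(z)$ vanishes on the first link; on the second it is non-negative, with value $h(\frac1k)$ on $C_1$. Writing $\kappa:=\int_0^1\int_{\Sp^2}K_t\,\omega\,dt$ and applying Proposition \ref{prop:inequality} to each link, we get
\[ \kappa\le C+N_k\qquad\text{and}\qquad\tfrac1k\,h\big(\tfrac1k\big)-\kappa\le C+N_k. \]
Adding these inequalities gives $k\le2C$. This cannot hold for all $k\ge4$, so $\FHomeo(\Sp^2,\omega)$ is a non-trivial proper normal subgroup of $\Homeo_0(\Sp^2,\omega)$.
\end{proof}

\end{document}
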